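\documentclass{amsart}
\usepackage{amssymb,mathtools,esint}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\norm[1]{\lVert #1\rVert}
\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\1{\mathbf{1}}
\newcommand\D{\mathcal{D}}
\newcommand\s{\mathcal{S}}
\newcommand\T{\mathcal{T}}
\newcommand\U{\mathcal{U}}
\newcommand\Ar{\mathcal{A}}
\newcommand\XX{\mathfrak{X}}
\newcommand\bA{\mathbb{A}}
\newcommand\bT{\mathbb{T}}
\newcommand\sC{\mathsf{C}}
\newcommand\sG{\mathsf{G}}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\dom{dom}

\begin{document}

\title[Layer potentials above a Lipschitz graph]{Bounds on layer potentials with rough inputs for higher order elliptic systems above a Lipschitz graph}
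\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove square-function estimates for the double and single layer potentials with rough inputs above an arbitrary Lipschitz graph, for divergence form elliptic systems of order $2m$ with bounded measurable $t$-independent coefficients. This confirms a conjecture of Barton, Hofmann and Mayboroda. For each such operator we also determine exactly the exponents $p$ for which these estimates hold in $L^p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns elliptic operators
\begin{equation}\label{L}
Lu=(-1)^m\sum_{\abs\alpha=\abs\beta=m}\partial^\alpha(A_{\alpha\beta}\partial^\beta u),\qquad m\ge1,
\end{equation}
acting on functions $u:\R^{n+1}\to\CC^N$, $n\ge1$. The coefficients are bounded, measurable and $t$-independent, meaning that
\begin{equation}\label{tind}
A(x,t)=A(x)\quad\text{for $x\in\R^n$ and $t\in\R$.}
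\end{equation}
The natural domains for such operators are the graph domains
\begin{equation}\label{Omega}
\Omega=\{(x,t):t>\phi(x)\},\qquad \norm{\nabla\phi}_{L^\infty(\R^n)}\le M.
\end{equation}
The Dirichlet and Neumann problems in $\Omega$ may be approached through the double layer potential $\D^A_\Omega$ and the single layer potential $\s^L_\Omega$. The first step in that approach is to bound these operators.

\subsection{Layer potentials in the second order case and in the half-space}

If $m=1$, the change of variables $(x,t)\mapsto(x,t+\phi(x))$ preserves the class of operators, so one may assume $\phi=0$. Bounds in this case were obtained in \cite{AAAHK,HMM} for equations with H\"older continuous solutions. Ros\'en \cite{Ros} proved $L^2$ bounds for systems that are accretive on horizontal slices, and Auscher and Stahlhut \cite{AS16} proved $L^p$ bounds for such systems.

If $m\ge2$, the change of variables is unavailable, because it requires $m$ derivatives of $\phi$. Constant coefficient operators can still be treated by Calder\'on--Zygmund theory; see \cite{MM}. For variable coefficients, with $N=1$ and $\Omega=\R^{n+1}_+$, Barton, Hofmann and Mayboroda proved square-function estimates for regular inputs in \cite{BHM17} and for rough inputs in \cite{BHM19}. In \cite[Section~1.2]{BHM19} they conjectured that the latter theorem holds in Lipschitz graph domains. The later papers \cite{BHMN,Bar19,Bar25} added nontangential and $L^p$ estimates, all in the half-space.

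\subsection{Bounds above a Lipschitz graph: the main result}

We prove the conjecture, for systems as well as equations, with no restriction on $M$ and no additional ellipticity assumption. The potentials, including the modified single layer potential $\s^L_{\nabla,\Omega}$, are defined in Section~\ref{sec:potentials}.

\begin{thm}\label{thm:main}
Let $L$ be an operator \eqref{L} whose coefficients satisfy \eqref{tind} and the ellipticity conditions \eqref{elliptic}. Let $\Omega$ be as in \eqref{Omega}, and let $\delta(X)=\dist(X,\partial\Omega)$. Then
\begin{align}
\label{D2}
\int_{\R^{n+1}\setminus\partial\Omega}\abs{\nabla^m\D^A_\Omega f}^2\,\delta&\le C\norm{f}_{L^2(\partial\Omega)}^2,\\
\label{S2}
\int_{\R^{n+1}\setminus\partial\Omega}\abs{\nabla^m\s^L_\Omega g}^2\,\delta&\le C\norm{g}_{\dot W^2_{-1}(\partial\Omega)}^2,\\
\label{SN2}
\int_{\R^{n+1}\setminus\partial\Omega}\abs{\nabla^m\s^L_{\nabla,\Omega}h}^2\,\delta&\le C\norm{h}_{L^2(\partial\Omega)}^2
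\end{align}
for all $f=\Tr_{m-1}F$ with $F\in C_0^\infty(\R^{n+1})$, all $g\in\dot W^2_{-1}$, and all $h\in L^2$. Moreover,
\begin{equation}\label{regular}
\int_{\R^{n+1}\setminus\partial\Omega}\bigl(\abs{\nabla^m\partial_t\D^A_\Omega f}^2+\abs{\nabla^m\partial_t\s^L_\Omega g}^2\bigr)\,\delta\le C\norm{f}_{\dot W^2_1(\partial\Omega)}^2+C\norm g_{L^2(\partial\Omega)}^2
\end{equation}
for all $f=\Tr_{m-1}F$ with $F\in\dot W^2_m(\Omega)$, and all $g\in L^2\cap\dot W^2_{-1/2}$. The constant $C$ depends only on $m$, $n$, $N$, $\lambda$, $\Lambda$ and $M$.
\end{thm}

The key step is Lemma~\ref{lem:embed}. It embeds $L$ in a \emph{second order} $t$-independent system that satisfies the G\r{a}rding inequality, and the boundary can then be flattened. The unknowns are $U=\nabla^{m-1}u$ and a potential for the Lagrange multiplier of the constraint $\operatorname{curl}U=0$. The multiplier plays the role of the pressure in the Stokes system, and we obtain coercivity by perturbing the test function, a familiar device for saddle point problems.

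The resulting system need not be accretive on slices, so \cite{Ros} does not apply as stated. In Section~\ref{sec:second} we adapt the first order method of \cite{AKM,AAM,AAM2} to cover it. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:double}; it does not use the half-space results of \cite{BHM17,BHM19}.

\subsection{$L^p$ bounds and their exact range}

For $j\in\{0,1\}$, let $p_j^+(L)$ be the supremum of those $q\ge2$ for which there is a constant $c$ such that
\begin{equation}\label{Meyers}
\biggl(\fint_B\abs{\nabla^{m-j}u}^q\biggr)^{1/q}\le c\biggl(\fint_{2B}\abs{\nabla^{m-j}u}^2\biggr)^{1/2}
\end{equation}
whenever $B$ is a ball and $Lu=0$ in $2B$. Let $p_0^-(L)$ be the H\"older conjugate of $p_0^+(L^*)$. One always has $p_0^-(L)<2$. Also $p_1^+(L)=\infty$ if $n\le2$, and $p_1^+(L)>2n/(n-2)$ if $n\ge3$. Below, $\Ar_\phi$ is the area integral \eqref{area}.

\begin{thm}\label{thm:p}
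Let $L$ be as in Theorem~\ref{thm:main} and let $1<p<\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] $p_0^-(L)<p<p_1^+(L)$.
\item[(ii)] For every $M$ there is a $C_M$ such that, for all domains \eqref{Omega} and all inputs as in \eqref{D2}--\eqref{SN2},
\begin{align}
\label{Dp}\norm{\Ar_\phi(\nabla^m\D^A_\Omega f)}_{L^p}&\le C_M\norm f_{L^p},\\
\label{Sp}\norm{\Ar_\phi(\nabla^m\s^L_\Omega g)}_{L^p}&\le C_M\norm g_{\dot W^p_{-1}},\\
\label{SNp}\norm{\Ar_\phi(\nabla^m\s^L_{\nabla,\Omega}h)}_{L^p}&\le C_M\norm h_{L^p}.
\end{align}
\item[(iii)] For every $M$ there is a $C_M$ such that \eqref{Sp} holds for all domains \eqref{Omega}.
\end{enumerate}
\end{thm}

In the half-space with $N=1$, Barton \cite{Bar19,Bar25} proved \eqref{Dp}--\eqref{SNp} in the range (i). Thus no exponents are lost on a Lipschitz graph, and none can be added, not even the endpoints. We know of no earlier converse for layer potentials. The closest result is that of Auscher, B\"ohnlein and Egert \cite{ABE}, who show that the Meyers exponent governs the first order approach to second order systems. We do not claim that \eqref{Dp} alone, or \eqref{Sp} on a single graph, implies (i).

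For $p>2$ (Section~\ref{sec:large}) we use Shen's real variable method \cite{She}, as in \cite{Bar19}. For $p<2$ (Section~\ref{sec:small}) we move the large part of the input onto nearby Lipschitz graphs and apply the $L^2$ estimate there. The converse is proved in Section~\ref{sec:sharp}.

\subsection{Boundary value problems}

As an application, in Section~\ref{sec:neumann} we solve the $L^2$ Neumann problem for self-adjoint coefficients above a Lipschitz graph. The half-space case is in \cite{BHM18}, and the bilaplacian in bounded Lipschitz domains was treated by Verchota \cite{Ver}. Condition \eqref{slice} below holds for every $\phi$ if $A(x)\ge\lambda I$.

\begin{thm}\label{thm:neumann}
Let $L$ and $\Omega$ be as in Theorem~\ref{thm:main}. Suppose that $A=A^*$ and that
\begin{equation}\label{slice}
\langle\Tr\nabla^m\varphi,A\Tr\nabla^m\varphi\rangle_{\R^n}\ge\lambda\norm{\Tr\nabla^m\varphi}_{L^2(\R^n)}^2\quad\text{for all }\varphi\in C_0^\infty(\R^{n+1}).
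\end{equation}
Then for each $g\in L^2(\partial\Omega)$ there is a $u$ such that
\begin{gather}
\label{neumann}
\langle\nabla^m\varphi,A\nabla^mu\rangle_\Omega=\langle\Tr_{m-1}\varphi,g\rangle_{\R^n}\quad\text{for all }\varphi\in C_0^\infty(\R^{n+1}),\\
\label{neumann:bound}
\sup_{s>0}\int_{\R^n}\abs{\nabla^mu(x,\phi(x)+s)}^2\,dx+\int_\Omega\abs{\nabla^m\partial_tu}^2\,\delta\le C\norm g_{L^2}^2.
\end{gather}
\end{thm}

\section{Definitions}

We write $Q(x,r)$ for the cube in $\R^n$ with center $x$ and side length $r$, $\ell(Q)$ for the side length of $Q$, and $cQ$ for its concentric dilate. The uncentered maximal operator on $\R^n$ is $\mathcal M$. The letter $C$ denotes a constant depending on $m$, $n$, $N$, $\lambda$, $\Lambda$ and $M$. In estimates involving exponents other than $2$, it may also depend on those exponents and on the constants in \eqref{Meyers}.

\subsection{Arrays and elliptic operators}

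Let $\mathcal V_k$ be the space of arrays $(v_\zeta)_{\abs\zeta=k}$ with entries in $\CC^N$, indexed by multiindices in $n+1$ variables. Thus $\nabla^ku$ takes values in $\mathcal V_k$, and $A(x)$ is a linear map on $\mathcal V_m$. Inner products are conjugate linear in the first argument. For functions, a subscript indicates the set of integration, and is omitted if that set is $\R^{n+1}$. The horizontal gradient is $\nabla_\parallel$.

The space $\dot W^p_k$ is the homogeneous Sobolev space with norm $\norm{\nabla^ku}_{L^p}$. On $\R^n$ we also use the fractional spaces $\dot W^2_{\pm1/2}$ and the space $\dot W^p_{-1}=(\dot W^{p'}_1)^*$ of divergences of $L^p$ fields. We assume that
\begin{equation}\label{elliptic}
\norm A_{L^\infty}\le\Lambda,\qquad\re\langle\nabla^m\varphi,A\nabla^m\varphi\rangle\ge\lambda\norm{\nabla^m\varphi}_{L^2}^2\quad\text{for all }\varphi\in\dot W^2_m(\R^{n+1}),
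\end{equation}
where $\lambda>0$. We say that $Lu=0$ in an open set if $\nabla^mu$ is locally square integrable there and $\langle\nabla^m\varphi,A\nabla^mu\rangle=0$ for all test functions $\varphi$ supported in that set.

\subsection{Boundary data and area integrals}

We identify $\partial\Omega$ with $\R^n$ through $x\mapsto(x,\phi(x))$, and use the measure $dx$, which is comparable to surface measure. Set
\[
\Tr H(x)=H(x,\phi(x)),\qquad\Tr_{m-1}F=\Tr\nabla^{m-1}F.
\]
The map $\Tr_{m-1}$ is bounded from $\dot W^2_m(\Omega)$ to $\dot W^2_{1/2}(\R^n)$. We also set
\[
\delta_\phi(x,t)=\abs{t-\phi(x)}\approx\delta(x,t),\qquad\widehat Q=\{(y,\phi(y)+s):y\in Q,\ \abs s<\ell(Q)/2\}.
\]
The two-sided area integral is
\begin{equation}\label{area}
\Ar_\phi H(x)=\biggl(\int_{\R}\int_{\abs{y-x}<\abs s}\abs{H(y,\phi(y)+s)}^2\,\frac{dy\,ds}{\abs s^{n-1}}\biggr)^{1/2}.
\end{equation}
We write $\Ar^r_\phi$ if the integral is restricted to $\abs s<r$. By Fubini's theorem, $\norm{\Ar_\phi H}_{L^2}^2=c_n\int\abs H^2\delta_\phi$.

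\subsection{Layer potentials}\label{sec:potentials}

For $H\in L^2(\R^{n+1};\mathcal V_m)$, the Newton potential $\Pi^LH\in\dot W^2_m(\R^{n+1})$ is the Lax--Milgram solution of
\[
\langle\nabla^m\varphi,A\nabla^m\Pi^LH\rangle=\langle\nabla^m\varphi,H\rangle\quad\text{for all }\varphi\in\dot W^2_m(\R^{n+1}).
\]
Let $\T^L=\nabla^m\Pi^L$, so that $(\T^L)^*=\T^{L^*}$.

Let $\XX=\{H\in L^2(\R^{n+1}):\partial_tH\in L^2\}$. Because $\T^L$ and its adjoint commute with vertical translations, they are bounded on $\XX$ and extend by duality to $\XX^*$. The same is true of multiplication by bounded functions of $x$. If $H\in\XX$, then $s\mapsto H(\cdot,\phi(\cdot)+s)$ is bounded and continuous in $L^2(\R^n)$. So each $h\in L^2(\R^n)$ defines an element $h\mu_\phi$ of $\XX^*$ by
\[
\langle H,h\mu_\phi\rangle=\langle\Tr H,h\rangle_{\R^n}.
\]

The potentials are those of \cite{BHM17,BHM19}, with $\Omega$ in place of the half-space. For $f=\Tr_{m-1}F$ with $F\in\dot W^2_m(\Omega)$, and for $h\in L^2(\R^n;\mathcal V_m)$, we define on $\R^{n+1}\setminus\partial\Omega$
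\begin{align}
\label{def:D}\nabla^m\D^A_\Omega f&=-\1_\Omega\nabla^mF+\T^L(\1_\Omega A\nabla^mF),\\
\label{def:SN}\nabla^m\s^L_{\nabla,\Omega}h&=\T^L(h\mu_\phi).
\end{align}
The right side of \eqref{def:D} depends only on $f$. We can write $h\mu_\phi=H_0+\partial_tH_1$ with $H_0,H_1\in L^2$ supported arbitrarily near the support of $h\mu_\phi$. By Lemma~\ref{lem:local} below, $\s^L_{\nabla,\Omega}h=\Pi^LH_0+\partial_t\Pi^LH_1$ is therefore a solution away from that support.

For $g\in\dot W^2_{-1/2}(\R^n;\mathcal V_{m-1})$, we define $\s^L_\Omega g\in\dot W^2_m(\R^{n+1})$ by
\[
\langle\nabla^m\varphi,A\nabla^m\s^L_\Omega g\rangle=\langle\Tr_{m-1}\varphi,g\rangle_{\R^n}\quad\text{for all }\varphi\in\dot W^2_m(\R^{n+1}).
\]
Equivalently,
\begin{equation}\label{def:S}
\langle\Psi,\nabla^m\s^L_\Omega g\rangle=\langle\Tr_{m-1}\Pi^{L^*}\Psi,g\rangle_{\R^n}\quad\text{for all }\Psi\in C_0^\infty.
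\end{equation}
Here $w=\Pi^{L^*}\Psi$ has $\nabla^mw\in\XX$, and $\partial_j\Tr\partial^\gamma w=\Tr(\partial_j+\partial_j\phi\,\partial_t)\partial^\gamma w$. Thus \eqref{def:S} also defines $\nabla^m\s^L_\Omega g$ for $g\in\dot W^2_{-1}$.

It follows that if $g=\Div k$, then $\nabla^m\s^L_\Omega g=\nabla^m\s^L_{\nabla,\Omega}h$ for an array $h$ with $\abs h\le C\abs k$ pointwise. Similarly, if $g\in L^2\cap\dot W^2_{-1/2}$, then $\nabla^m\partial_t\s^L_\Omega g=-\nabla^m\s^L_{\nabla,\Omega}h$, where $h_{\gamma+e_{n+1}}=g_\gamma$ and the other entries of $h$ vanish. Hence \eqref{S2} and the single layer part of \eqref{regular} follow from \eqref{SN2}. Taking $k=\nabla\Delta^{-1}g$, we see that \eqref{Sp} follows from \eqref{SNp}.

\section{Known results and preliminary arguments}

\subsection{Regularity of solutions}

\begin{lem}\label{lem:local}
Let $B$ be a ball of radius $r$ and let $Lu=0$ in $2B$. Then $L(\partial_tu)=0$ in $2B$, and for $j\in\{0,1\}$ and $0<\sigma<2$,
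\begin{gather}
\label{cacc}
r\norm{\nabla^mu}_{L^2(B)}\le C\norm{\nabla^{m-1}u}_{L^2(2B)},\qquad r\norm{\nabla^m\partial_tu}_{L^2(B)}\le C\norm{\nabla^mu}_{L^2(2B)},\\
\label{low}
\biggl(\fint_B\abs{\nabla^{m-j}u}^2\biggr)^{1/2}\le C\biggl(\fint_{2B}\abs{\nabla^{m-j}u}^\sigma\biggr)^{1/\sigma}.
\end{gather}
Moreover, $p_0^+(L)>2$.
\end{lem}

The Caccioppoli and Meyers estimates are proved for systems in \cite{Bar16}. The statements about $\partial_tu$ follow by applying the first inequality to difference quotients. By a covering argument, the pair $(B,2B)$ in \eqref{Meyers}, \eqref{cacc} and \eqref{low} may be replaced by $(\widehat Q,\widehat{cQ})$ for any fixed $c>1$. We do this without comment.

Gehring's lemma \cite[Chapter~V]{Gia} states that a reverse H\"older inequality with exponent $q$, valid on all subballs or subcubes, implies one with a larger exponent. In particular, if \eqref{Meyers} holds for some $q>2$, then $q<p_j^+(L)$.

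\subsection{Regularity along graphs}

The fundamental theorem of calculus gives
\begin{equation}\label{ftc}
\fint_Q\sup_{\abs s<\ell(Q)/2}\abs{H(x,\phi(x)+s)}^q\,dx\le C\fint_{\widehat Q}\bigl(\abs H^q+\ell(Q)^q\abs{\partial_tH}^q\bigr).
\end{equation}
Suppose that $Lu=0$ in $\widehat{2Q}$ and $2\le q<p_j^+(L)$. Applying \eqref{Meyers} to $u$ and $\partial_tu$, and then using \eqref{cacc}, we obtain as in \cite{AAAHK,BHM19}
\begin{equation}\label{slices}
\biggl(\fint_Q\sup_{\abs s<\ell(Q)/2}\abs{\nabla^{m-j}u(x,\phi(x)+s)}^q\,dx\biggr)^{1/q}\le C\biggl(\fint_{\widehat{2Q}}\abs{\nabla^{m-j}u}^2\biggr)^{1/2}.
\end{equation}
The case $j=0$ and the Sobolev inequality in $\R^n$ give the bounds on $p_1^+(L)$ quoted in the introduction; compare \cite{Bar19}.

Define
\[
G_ru(x)=r\biggl(\fint_{\widehat{Q(x,r)}}\abs{\nabla^mu}^2\biggr)^{1/2}.
\]
If $Lu=0$ in $\widehat{Q(x,2r)}$, then
\begin{equation}\label{GA}
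G_ru(x)^2\le\frac C{r^n}\int_{\widehat{Q(x,2r)}}\abs{\nabla^mu}^2\delta_\phi\le C\fint_{Q(x,4r)}\Ar^r_\phi(\nabla^mu)^2.
\end{equation}
The first inequality follows from \eqref{low} with $\sigma=1/2$ and H\"older's inequality
\[
\fint\abs H^{1/2}\le\Bigl(\fint\abs H^2\delta_\phi\Bigr)^{1/4}\Bigl(\fint\delta_\phi^{-1/3}\Bigr)^{3/4}.
\]
The second follows from Fubini's theorem.

\subsection{Reduction to a system of second order}\label{sec:embed}

Let $E=\CC^{n+1}\otimes\mathcal V_{m-1}$. Define the injection $\iota:\mathcal V_m\to E$ by $(\iota v)_{j,\gamma}=v_{\gamma+e_j}$, so that $\nabla\nabla^{m-1}u=\iota\nabla^mu$. Let
\[
\rho=(\iota^*\iota)^{-1}\iota^*,\qquad\sC=I-\iota\rho.
\]
Then $\rho\iota=I$, and $\sC$ is the orthogonal projection onto the complement of the range of $\iota$. We think of $\sC\nabla U$ as the curl of $U$. Define a constant linear map $\sG$ on $E$ by
\[
\sG F=\sum_{\abs\zeta=k}\frac{k!}{\zeta!}(\rho F)_{2\zeta}\ \text{ if }m=2k,\qquad(\sG F)_j=\sum_{\abs\zeta=k}\frac{k!}{\zeta!}F_{j,2\zeta}\ \text{ if }m=2k+1.
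\]
Thus $\sG\nabla\nabla^{m-1}u$ equals $\Delta^ku$ or $\nabla\Delta^ku$.

\begin{lem}\label{lem:split}
Let $U\in\dot W^2_1(\R^{n+1};\mathcal V_{m-1})$. Then
\begin{equation}\label{hodge}
\norm{\nabla U}_{L^2}\le C\norm{\sC\nabla U}_{L^2}+C\norm{\sG\nabla U}_{L^2}.
\end{equation}
Moreover, $U=\nabla^{m-1}u+U'$ for some $u\in\dot W^2_m$ and $U'\in\dot W^2_1$ with $\sG\nabla U'=0$. In particular, $\norm{\nabla U'}_{L^2}\le C\norm{\sC\nabla U}_{L^2}$.
\end{lem}

\begin{proof}
Let $\xi\in\R^{n+1}$ with $\xi_j\ne0$. If $\sC(\xi\otimes v)=0$, then $\xi_jv_\gamma=\xi_lv_{\gamma+e_j-e_l}$ whenever $\gamma_l\ge1$. Iterating, $v_\gamma=\xi^\gamma c$ for some $c\in\CC^N$. So the kernel of $v\mapsto\sC(\xi\otimes v)$ is the $N$-dimensional space of arrays $(\xi^\gamma c)_\gamma$.

The map $v\mapsto\sG(\xi\otimes v)$ has rank at most $N$. It sends $(\xi^\gamma c)_\gamma$ to $\abs\xi^{2k}c$ or to $\abs\xi^{2k}\xi\otimes c$. Hence the two kernels are complementary. The associated projections are continuous and homogeneous of degree zero in $\xi$, and both assertions follow from Plancherel's theorem.
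\end{proof}

Let $K>0$. Define a $t$-independent matrix $\bA(x)$ on $E\oplus E$ by
\begin{multline*}
\langle(Y_1,Y_2),\bA(F_1,F_2)\rangle=\langle\rho Y_1,A\rho F_1\rangle+K\langle\sC Y_1,\sC F_1\rangle\\
+\langle\sC Y_1,\sC F_2\rangle-\langle\sC Y_2,\sC F_1\rangle+\langle\sG Y_2,\sG F_2\rangle.
\end{multline*}
We use bold letters for pairs, such as $\mathbf u=(U,W)$. Let $J(U,W)=(U+\varepsilon W,W)$ and $\pi(F_1,F_2)=\rho F_1$. Since $\sC\iota=0$, for any $u$ we have pointwise
\begin{equation}\label{flux}
\pi\nabla(\nabla^{m-1}u,0)=\nabla^mu,\qquad\bA\nabla(\nabla^{m-1}u,0)=\pi^*A\nabla^mu.
\end{equation}

\begin{lem}\label{lem:embed}
There are $K$ and $\varepsilon>0$, depending only on $m$, $n$, $N$, $\lambda$ and $\Lambda$, such that the second order operator $\mathbb L=-\Div J^*\bA\nabla$ satisfies \eqref{elliptic}, with constants depending on the same quantities.

Consequently, for $\mathbf H\in L^2$ there is a unique $\mathbf u=(U,W)\in\dot W^2_1$ with
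\begin{equation}\label{system}
\langle\nabla\mathbf v,\bA\nabla\mathbf u\rangle=\langle\nabla\mathbf v,\mathbf H\rangle\quad\text{for all }\mathbf v\in\dot W^2_1(\R^{n+1}),
\end{equation}
and $\nabla\mathbf u=\bT\mathbf H$, where $\bT=\T^{\mathbb L}J^*$. If $\mathbf H=\pi^*H$, then $\nabla U=\iota\T^LH$, and
\begin{equation}\label{pressure}
\Div\bigl((\sC+\sG^*\sG)\nabla W\bigr)=\Div\rho^*(H-A\T^LH).
\end{equation}
\end{lem}

\begin{proof}
Let $a(V,U)=\langle\rho\nabla V,A\rho\nabla U\rangle+K\langle\sC\nabla V,\sC\nabla U\rangle$. Split $U$ as in Lemma~\ref{lem:split}. By \eqref{elliptic} and Young's inequality,
\[
\re a(U,U)\ge\tfrac\lambda2\norm{\nabla^mu}_{L^2}^2-C\norm{\nabla U'}_{L^2}^2+K\norm{\sC\nabla U}_{L^2}^2.
\]
Fix $K$ so large that the right side is at least $c\norm{\nabla U}_{L^2}^2$, with $c>0$. The cross terms $\langle\sC\nabla U,\sC\nabla W\rangle-\langle\sC\nabla W,\sC\nabla U\rangle$ are purely imaginary. So for $\varepsilon\le1$, by \eqref{hodge},
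\begin{align*}
\re\langle\nabla J\mathbf u,\bA\nabla\mathbf u\rangle&=\re a(U,U)+\varepsilon\re a(W,U)+\varepsilon\norm{\sC\nabla W}_{L^2}^2+\norm{\sG\nabla W}_{L^2}^2\\
&\ge c\norm{\nabla U}_{L^2}^2-C\varepsilon\norm{\nabla U}_{L^2}\norm{\nabla W}_{L^2}+c'\varepsilon\norm{\nabla W}_{L^2}^2.
\end{align*}
This is coercive for small $\varepsilon$. Replacing $\mathbf v$ by $J\mathbf v$ in \eqref{system} gives unique solvability and the formula for $\bT$.

Now let $\mathbf H=\pi^*H=(\rho^*H,0)$. Testing with $\mathbf v=(0,V)$ gives
\[
\langle\sC\nabla V,\sC\nabla U\rangle=\langle\sG\nabla V,\sG\nabla W\rangle.
\]
The choice $V=U'$ shows that $\sC\nabla U=0$, so that $\nabla U=\iota\nabla^mu$. The choice $V=W$ then shows that $\sG\nabla W=0$. Testing with $(\nabla^{m-1}\varphi,0)$ shows that $u=\Pi^LH$. Finally, testing with $(V,0)$ gives \eqref{pressure}.
\end{proof}

We set $\U=\pi\bT$. The lemma shows that
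\begin{equation}\label{TU}
\T^L=\U\pi^*
\end{equation}
on $L^2$, and hence on $\XX^*$. Note also that $\bA^*$ is the matrix built from $A^*$, conjugated by $(F_1,F_2)\mapsto(F_1,-F_2)$. Therefore $\U^*\Psi=\bT^*\pi^*\Psi=(\nabla U,-\nabla W)$, where $(U,W)$ is the solution given by Lemma~\ref{lem:embed} for the operator $L^*$ and the datum $\pi^*\Psi$.

\section{Second order systems: square-function estimates}\label{sec:second}

\begin{thm}\label{thm:second}
The bound \eqref{SN2} holds if $m=1$, for every $N$.
\end{thm}

We deduce this from a quadratic estimate. Write vectors in $\CC^{n+1}\otimes\CC^N$ as $(v_\perp,v_\parallel)$, with the vertical component first. Let $D(v_\perp,v_\parallel)=(\Div_\parallel v_\parallel,-\nabla_\parallel v_\perp)$, a self-adjoint operator on $L^2(\R^n)$. In this section $\norm\cdot$ is the norm of $L^2(\R^n)$, or the corresponding operator norm.

\begin{lem}\label{lem:quad}
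Let $B\in L^\infty(\R^n)$ be matrix valued and let $T=BD$. Suppose that for each real $s\neq0$ the map $1+isT:\dom D\to L^2$ has an inverse $R_s$, and that
\begin{equation}\label{resolvent}
\norm{R_s}+\norm{sDR_s}\le C_0.
\end{equation}
Let $Z_s=\frac i2(R_s-R_{-s})$. Then $\int_0^\infty\norm{Z_sh}^2\,ds/s\le C\norm h^2$, where $C$ depends only on $n$, $N$, $C_0$ and $\norm B_{L^\infty}$.
\end{lem}

For accretive $B$ this is due to Axelsson, Keith and McIntosh \cite{AKM}, building on the solution of the Kato problem \cite{AHLMT}. That resolvent bounds can replace accretivity is known from \cite{HMP,AS13}. Since we need uniform constants, we include a proof, which follows \cite{AAM2}.

\subsection{Proof of Theorem~\ref{thm:second}}

Let $\Phi(x,t)=(x,t+\phi(x))$. Then $\nabla(u\circ\Phi)=Y(\nabla u)\circ\Phi$, where the matrix $Y(x)$ and its inverse are bounded. The operator $\widetilde L$ with coefficients $(Y^*)^{-1}AY^{-1}$ satisfies \eqref{tind} and \eqref{elliptic}, with constants depending on $M$. Moreover,
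\[
\T^L(h\mu_\phi)\circ\Phi=Y^{-1}\T^{\widetilde L}\bigl((Y^*)^{-1}h\mu_0\bigr).
\]
So we may assume that $\phi=0$.

Let $\nabla_\tau u=(i\tau u,\nabla_\parallel u)$. Testing \eqref{elliptic} with $u(x)e^{i\tau t}\eta(\epsilon t)$, where $\eta\in C_0^\infty(\R)$, and letting $\epsilon\to0$ gives
\[
\re\langle\nabla_\tau u,A\nabla_\tau u\rangle_{\R^n}\ge\lambda\norm{\nabla_\tau u}^2.
\]
Write $A=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$ in blocks. Dividing by $\tau^2$ and letting $\tau\to\infty$ shows that $\re a\ge\lambda$, so $a^{-1}$ is bounded.

For $\tau\ne0$ and $h\in L^2$, the Lax--Milgram lemma gives a unique $F=\T_\tau h$ of the form $\nabla_\tau u$ with $\nabla_\tau^*(AF-h)=0$, and $\norm F\le C\norm h$. By uniqueness of the Newton potential, $\T^L$ is the Fourier multiplier in $t$ with symbol $\T_\tau$. Thus $\T^L(h\mu_0)$ has partial Fourier transform $\T_\tau h$. We have $\int_\R\abs{e^{i\sigma t}-1}^2\sigma^{-2}\,d\sigma=2\pi\abs t$. So by Plancherel's theorem it suffices to prove that
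\begin{equation}\label{half}
\iint_{\R^2}\frac{\norm{\T_\tau h-\T_{\tau'}h}^2}{\abs{\tau-\tau'}^2}\,d\tau\,d\tau'\le C\norm h^2.
\end{equation}

As in \cite{AAM}, let
\[
B=\begin{pmatrix}a^{-1}&-a^{-1}b\\ca^{-1}&d-ca^{-1}b\end{pmatrix},\qquad h'=(a^{-1}h_\perp,\ ca^{-1}h_\perp-h_\parallel).
\]
For $F,G\in L^2$, put $f=(G_\perp,F_\parallel)$ and $v=(F_\perp,G_\parallel)$. The relation $G=AF-h$ is equivalent to $v=Bf+h'$. The two conditions that $F=\nabla_\tau u$ for some $u$ and that $\nabla_\tau^*G=0$ are together equivalent to $i\tau f+Dv=0$. Hence, with $s=-1/\tau$, we have $F=\T_\tau h$ exactly when
\[
(1+isBD)v=h',\qquad f=-isDv.
\]
Since $h\mapsto h'$ is an isomorphism of $L^2$, the hypothesis \eqref{resolvent} holds.

By \eqref{resolvent}, $\norm{Dv}\le C_0\norm{v+isBDv}/\abs s$ for all $v\in\dom D$. Letting $s\to\infty$ gives $\norm{Dv}\le C_0\norm{BDv}$. Now let $f,v$ and $\tilde f,\tilde v$ correspond to $\tau$ and $\tau'$. Then $f-\tilde f$ lies in the range of $D$, and $v-\tilde v=B(f-\tilde f)$. As $F=(v_\perp,f_\parallel)$, we obtain
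\[
\norm{\T_\tau h-\T_{\tau'}h}\le C\norm{R_{-1/\tau}h'-R_{-1/\tau'}h'}.
\]

Let $k_\pm(y)=R_{\pm e^y}h'$. The identities $s\partial_sR_s=-i(2R_s-1)Z_s$ and $Z_{-s}=-Z_s$, together with Lemma~\ref{lem:quad}, give
\[
\int_\R\bigl(\norm{k_+'}^2+\norm{k_-'}^2+\norm{k_+-k_-}^2\bigr)\,dy\le C\norm h^2.
\]
Substitute $-1/\tau=\pm e^{y+z}$ and $-1/\tau'=\pm e^y$ in \eqref{half}. The measure becomes $dy\,dz/(4\sinh^2(z/2))$ if the signs agree, and $dy\,dz/(4\cosh^2(z/2))$ if they differ. Since
\[
\int\norm{k_\pm(y+z)-k_\pm(y)}^2\,dy\le z^2\int\norm{k_\pm'}^2\,dy,
\]
the bound \eqref{half} follows.\qed

\subsection{Proof of Lemma~\ref{lem:quad}}

Let $P_s=R_sR_{-s}$. Then $Z_s=sTP_s$, and $Z_sT=s^{-1}(1-P_s)$ on $\dom D$. Also, $\norm{Z_sR_r}\le Cs/r$ for $s,r>0$. Any $h$ can be written as $R_rh+Bv_r$, where $v_r=irDR_rh$ has norm at most $C_0\norm h$. The first term contributes at most $C\norm h^2$ to the integral over $0<s<r$. Letting $r\to\infty$, we see that it suffices to prove
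\begin{equation}\label{theta}
\int_0^\infty\norm{\Theta_sv}^2\,\frac{ds}s\le C\norm v^2\quad\text{for $v$ in the range of $D$},
\end{equation}
where $\Theta_s=Z_sB$.

\emph{Step 1: the principal part.} If $\eta$ is bounded and Lipschitz, then $e^\eta Te^{-\eta}-T$ is a multiplication operator of norm at most $C\norm{\nabla\eta}_{L^\infty}$. A Neumann series shows that $\norm{e^\eta R_se^{-\eta}}\le2C_0$ if $\abs s\norm{\nabla\eta}_{L^\infty}$ is small. Hence, for any two sets $S_1,S_2\subset\R^n$,
\[
\norm{\1_{S_1}\Theta_s\1_{S_2}}\le Ce^{-c\dist(S_1,S_2)/s}.
\]
So $\Theta_s$ acts on constants. Define the matrix $\gamma_s(x)$ by $\gamma_s(x)w=(\Theta_sw)(x)$, and let $\mathbb E_s$ denote averaging over the dyadic cubes $Q$ with $\ell(Q)/2<s\le\ell(Q)$. Then $\fint_Q\abs{\gamma_s}^2\le C$ on such cubes, so $\gamma_s\mathbb E_s$ is uniformly bounded. The operator $\Theta_s-\gamma_s\mathbb E_s$ annihilates constants and has the same off-diagonal decay. By the Poincar\'e inequality (see \cite[Lemma~3.5]{AAAHK}),
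\[
\norm{(\Theta_s-\gamma_s\mathbb E_s)v}\le Cs\norm{\nabla v}.
\]

Let $\mathcal Q_s$ be an approximate identity with a radial $C_0^\infty$ kernel. Write
\[
\Theta_s-\gamma_s\mathbb E_s=\Theta_s(1-\mathcal Q_s)+(\Theta_s-\gamma_s\mathbb E_s)\mathcal Q_s+\gamma_s\mathbb E_s(\mathcal Q_s-\mathbb E_s).
\]
On the range of $D$ we have $D^2=-\Delta$. So for $v$ in this range, $(1-\mathcal Q_s)v=Dz_s$ with $\norm{z_s}=\norm{(-\Delta)^{-1/2}(1-\mathcal Q_s)v}$. The three terms, applied to $v$, are therefore bounded by constant multiples of
\[
s^{-1}\norm{z_s},\qquad s\norm{\nabla\mathcal Q_sv},\qquad\norm{(\mathcal Q_s-\mathbb E_s)v}.
\]
Each of these has norm at most $C\norm v$ in $L^2(ds/s)$. For the first two this is Plancherel's theorem. For the third it is a standard orthogonality estimate; see \cite{AT} or \cite[Section~9.3]{BHM17}. Thus
\begin{equation}\label{pp}
\int_0^\infty\norm{(\Theta_s-\gamma_s\mathbb E_s)v}^2\,\frac{ds}s\le C\norm v^2\quad\text{for $v$ in the range of $D$.}
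\end{equation}
By Carleson's lemma, it remains to show that $\abs{\gamma_s(x)}^2\,dx\,ds/s$ is a Carleson measure.

\emph{Step 2: test functions.} Fix a dyadic cube $Q$ of side $\ell$ and a unit vector $w$. Cutting off an affine function, we find $z_0$ supported in $2Q$ with $Dz_0=w$ on $Q$ and $\abs{Dz_0}\le C$. For $0<\epsilon<1/4$ let
\[
b=DR_{\epsilon\ell}z_0=Dz_0+Dz,\qquad z=-i\epsilon\ell R_{\epsilon\ell}Tz_0.
\]
By \eqref{resolvent}, $\norm b+\norm{Dz}\le C\abs Q^{1/2}$ and $\norm z\le C\epsilon\ell\abs Q^{1/2}$. Integrate $Dz$ by parts against a cutoff that is supported in $Q$ and equals $1$ at distance more than $\epsilon\ell$ from $\partial Q$. This gives $\abs{\fint_QDz}\le C\epsilon^{1/2}$. Fix $\epsilon$ so that $\abs{\fint_Qb-w}\le1/8$.

Since $\Theta_sb=Z_sR_{\epsilon\ell}Tz_0$, we have $\norm{\Theta_sb}\le C(s/\ell)\abs Q^{1/2}$. With \eqref{pp}, this yields
\begin{equation}\label{test}
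\int_0^\ell\int_Q\abs{\gamma_s\mathbb E_sb}^2\,\frac{dx\,ds}s\le C\abs Q.
\end{equation}

\emph{Step 3: stopping time.} Let $\sigma>0$ be small. Cover the nonzero matrices by finitely many cones $\{\gamma:\abs{\gamma/\abs\gamma-\nu}\le\sigma\}$ with $\abs\nu=1$, using the operator norm. It suffices to treat the points $(x,s)$ at which $\gamma_s(x)$ lies in one such cone. Choose unit vectors $w,w'$ with $\nu^*w'=w$, and let $b$ be as in Step~2.

Let $Q_j$ be the maximal dyadic subcubes of $Q$ for which
\[
\re\Bigl\langle w,\fint_{Q_j}b\Bigr\rangle<\frac34\qquad\text{or}\qquad\fint_{Q_j}\abs b>\frac1{4\sigma}.
\]
The cubes satisfying the second condition have total measure at most $C\sigma\abs Q$. So if $S=Q\setminus\bigcup Q_j$, the Cauchy--Schwarz inequality gives
\[
\tfrac78\abs Q\le\re\int_Q\langle w,b\rangle\le\tfrac34\abs Q+C\abs Q^{1/2}\bigl(\abs S+\sigma\abs Q\bigr)^{1/2}.
\]
For small $\sigma$ it follows that $\abs S\ge\beta\abs Q$, with $\beta>0$ uniform.

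At the points under consideration in $Q\times(0,\ell]\setminus\bigcup Q_j\times(0,\ell(Q_j)]$, we have
\[
\abs{\gamma_s\mathbb E_sb}\ge\abs{\gamma_s}\bigl(\re\langle w,\mathbb E_sb\rangle-\sigma\abs{\mathbb E_sb}\bigr)\ge\abs{\gamma_s}/2.
\]
By \eqref{test}, these points contribute at most $C\abs Q$. Repeating the construction in each $Q_j$ gives the bound $C\sum_{k\ge0}(1-\beta)^k\abs Q$. This proves the Carleson measure estimate, and hence \eqref{theta}.\qed

\section{The potentials of order $2m$: proof of Theorem~\ref{thm:main}}\label{sec:double}

Apply Theorem~\ref{thm:second} to the operator $\mathbb L$ of Lemma~\ref{lem:embed}. For every $\mathbf h\in L^2(\R^n;E\oplus E)$ we obtain
\begin{equation}\label{master}
\int_{\R^{n+1}\setminus\partial\Omega}\abs{\U(\mathbf h\mu_\phi)}^2\,\delta_\phi\le C\norm{\mathbf h}_{L^2}^2.
\end{equation}
By \eqref{TU} this gives \eqref{SN2}, and so all the bounds on the single layer potential.

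We now express the double layer potential in the same form. Let $\mathbf F=(\nabla^{m-1}F,0)$ and $\mathbf f=(f,0)$. By \eqref{def:D}, \eqref{flux} and \eqref{TU},
\begin{equation}\label{DT}
\nabla^m\D^A_\Omega f=\pi(\bT\bA-I)(\1_\Omega\nabla\mathbf F).
\end{equation}
By uniqueness in \eqref{system}, $\bT\bA-I$ annihilates the gradient of every function in $\dot W^2_1(\R^{n+1})$. We apply this to two such functions.

First let $F\in C_0^\infty$. Let $\theta_s=\min(1,(t-\phi(x))_+/s)$ and $\nu=(-\nabla\phi,1)$. As $s\to0^+$, the gradient of $\theta_s\mathbf F$ converges weakly in $\XX^*$ to $\1_\Omega\nabla\mathbf F+(\nu\otimes\mathbf f)\mu_\phi$. Therefore
\begin{equation}\label{DU}
\nabla^m\D^A_\Omega f=-\U\bigl(\bA(\nu\otimes\mathbf f)\mu_\phi\bigr)\quad\text{in }\R^{n+1}\setminus\partial\Omega,
\end{equation}
and \eqref{D2} follows from \eqref{master}.

Next let $F\in\dot W^2_m(\Omega)$ with $\nabla_\parallel f\in L^2$. Regard $\mathbf f$ as a $t$-independent function on $\R^{n+1}$, and extend $\mathbf F$ below the graph by $\mathbf f$. Let $\partial_t^s$ denote the forward vertical difference quotient with step $s>0$. Then
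\[
\nabla\partial_t^s\mathbf F=\partial_t^s(\1_\Omega\nabla\mathbf F)-s^{-1}\1_{\{\phi-s<t<\phi\}}\nabla\mathbf f\in L^2(\R^{n+1}).
\]
Apply $\pi(\bT\bA-I)$ and let $s\to0^+$. By \eqref{DT},
\[
\nabla^m\partial_t\D^A_\Omega f=\U\bigl((\bA\nabla\mathbf f)\mu_\phi\bigr)\quad\text{in }\R^{n+1}\setminus\partial\Omega.
\]
With \eqref{master}, this completes the proof of \eqref{regular}.\qed

\section{Area integral estimates for $p>2$}\label{sec:large}

We prove \eqref{Dp} and \eqref{SNp} for $2<p<p_1^+(L)$. We use the following case of \cite[Theorem~3.1]{AM}.

\begin{lem}\label{lem:goodlambda}
Let $1<p_0<q_0<\infty$, and let $F\in L^1(\R^n)$ and $k$ be nonnegative. Suppose that on each cube $Q$ we have $F\le F_Q+H_Q$, where $F_Q,H_Q\ge0$ and, for all $x\in Q$,
\[
\fint_QF_Q\le a\,\mathcal Mk(x),\qquad\biggl(\fint_QH_Q^{q_0}\biggr)^{1/q_0}\le a\bigl(\mathcal MF(x)+\mathcal Mk(x)\bigr).
\]
Then $\norm F_{L^{p_0}}\le C(n,a,p_0,q_0)\norm k_{L^{p_0}}$.
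\end{lem}

\begin{lem}\label{lem:RH}
Let $2<q<p_1^+(L)$. Suppose that $H=\nabla^mu$ in $\widehat{64Q}\setminus\partial\Omega$, where $Lu=0$ in $\widehat{64Q}$. Then
\[
\biggl(\fint_Q(\Ar_\phi H)^q\biggr)^{1/q}\le C\biggl(\fint_{128Q}(\Ar_\phi H)^2\biggr)^{1/2}.
\]
\end{lem}

\begin{proof}
Write $Q=Q(x_0,\ell)$. If $\abs s\ge\ell$ and $\abs{y-x}<\abs s$, then the set of $z$ with $\abs{z-x}<\ell$ and $\abs{z-y}<\abs s$ contains a ball of radius $\ell/2$. Hence, for $x\in Q$, the part of $\Ar_\phi H(x)^2$ with $\abs s\ge\ell$ is at most $C\fint_{3Q}(\Ar_\phi H)^2$.

The remaining part satisfies $\Ar^\ell_\phi H\le C\sum_{k\ge0}G_{2^{1-k}\ell}u$. Let $\Xi=G_{32\ell}u(x_0)$. By \eqref{GA}, it suffices to find $\theta>0$ with
\begin{equation}\label{Gdecay}
\biggl(\fint_Q(G_ru)^q\biggr)^{1/q}\le C(r/\ell)^\theta\,\Xi\quad\text{for }0<r\le2\ell.
\end{equation}
Subtract a polynomial so that $\nabla^{m-1}u$ has mean zero on $\widehat{32Q}$. For $y\in8Q$, let $g_j(y)=\sup_{\abs s<4\ell}\abs{\nabla^{m-j}u(y,\phi(y)+s)}$. By \eqref{cacc} and by the definition of $G_r$, respectively,
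\[
G_ru(x)^2\le C\fint_{Q(x,2r)}g_1^2,\qquad G_ru(x)^2\le r^2\fint_{Q(x,r)}g_0^2.
\]
Choose $q<q_1<p_1^+(L)$. By \eqref{slices} and the Poincar\'e inequality, the $L^{q_1}$ average of $G_ru$ over $Q$ is at most $C\Xi$, and its $L^2$ average is at most $C(r/\ell)\Xi$. H\"older's inequality gives \eqref{Gdecay}.
\end{proof}

Let $\Theta f$ denote either $\nabla^m\D^A_\Omega f$ or $\nabla^m\s^L_{\nabla,\Omega}f$. We claim that for each cube $Q$ we can write $f=f_0+f_1$, with $f_0$ and $f_1$ admissible inputs, so that $\norm{f_0}_{L^2}\le C\norm f_{L^2(128Q)}$ and Lemma~\ref{lem:RH} applies to $\Theta f_1$.

For $\s^L_{\nabla,\Omega}$, take $f_0=\1_{128Q}f$. For $\D^A_\Omega$, let $f=\Tr_{m-1}F$. Choose a polynomial $P$ of degree at most $m-2$ (with $P=0$ if $m=1$) such that $\Tr\partial^\zeta(F-P)$ has mean zero on $128Q$ whenever $\abs\zeta\le m-2$. Let $\chi\in C_0^\infty(128Q\times\R)$ equal $1$ on $\widehat{64Q}$, with $\abs{\nabla^j\chi}\le C\ell(Q)^{-j}$. Set $f_0=\Tr_{m-1}(\chi(F-P))$. The bound on $f_0$ follows from the chain rule and repeated use of the Poincar\'e inequality in $128Q$. The function $F-\chi(F-P)$ has vanishing $m$th gradient in $\widehat{64Q}$. So by \eqref{def:D}, $\Theta f_1$ is the $m$th gradient of a solution there. This proves the claim.

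By Theorem~\ref{thm:main}, $\fint_{128Q}\Ar_\phi(\Theta f_0)^2\le C\mathcal M(\abs f^2)$ on $Q$. Choose $p<q<p_1^+(L)$. By Lemma~\ref{lem:RH} and the triangle inequality,
\[
\biggl(\fint_Q\Ar_\phi(\Theta f_1)^q\biggr)^{2/q}\le C\mathcal M\bigl(\Ar_\phi(\Theta f)^2\bigr)+C\mathcal M(\abs f^2)\quad\text{on }Q.
\]
Now apply Lemma~\ref{lem:goodlambda} to $\Ar_\phi(\Theta f)^2$ and $k=\abs f^2$, with $p_0=p/2$ and $q_0=q/2$. This gives \eqref{Dp} and \eqref{SNp}.

\section{Area integral estimates for $p<2$}\label{sec:small}

By \eqref{TU} and \eqref{DU}, the next theorem gives \eqref{Dp} and \eqref{SNp} for $p_0^-(L)<p<2$. It thus completes the proof that (i) implies (ii) in Theorem~\ref{thm:p}.

\begin{thm}\label{thm:small}
If $p_0^-(L)<p<2$ and $\mathbf h\in L^2\cap L^p$, then
\[
\norm{\Ar_\phi(\U(\mathbf h\mu_\phi))}_{L^p}\le C\norm{\mathbf h}_{L^p}.
\]
\end{thm}

\begin{lem}\label{lem:dual}
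Let $2<q<p_0^+(L^*)$, and let $\Psi\in C_0^\infty$ vanish in $\widehat{2Q}$. Then
\[
\biggl(\fint_Q\abs{\Tr\U^*\Psi}^q\biggr)^{1/q}\le C\biggl(\fint_{\widehat{2Q}}\abs{\U^*\Psi}^2\biggr)^{1/2}.
\]
\end{lem}

\begin{proof}
Recall from Section~\ref{sec:embed} that $\U^*\Psi=(\nabla U,-\nabla W)$, where $\nabla U=\iota\nabla^mw$ and $w=\Pi^{L^*}\Psi$. In $\widehat{2Q}$ we have $L^*w=0$ and, by \eqref{pressure},
\[
\Div\bigl((\sC+\sG^*\sG)\nabla W\bigr)=-\Div\rho^*A^*\nabla^mw.
\]
The operator on the left has constant coefficients and is strongly elliptic by \eqref{hodge}. Combine its interior $L^q$ estimate with \eqref{Meyers} for $w$. This bounds the $L^q$ average of $\U^*\Psi$ over $\widehat Q$ by its $L^2$ average over $\widehat{1.5Q}$.

The same bound holds for $\partial_t\U^*\Psi=\U^*\partial_t\Psi$. By \eqref{cacc}, applied to the second order system of Lemma~\ref{lem:embed} for $L^*$,
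\[
\ell(Q)\norm{\partial_t\U^*\Psi}_{L^2(\widehat{1.5Q})}\le C\norm{\U^*\Psi}_{L^2(\widehat{2Q})}.
\]
Now apply \eqref{ftc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
By \eqref{master} and Marcinkiewicz interpolation, it suffices to prove the weak type $(p,p)$ bound for each $p$ in the stated range. Fix $\alpha>0$ and let
\[
O=\{\mathcal M(\abs{\mathbf h}^p)>\alpha^p\},\qquad S=\R^n\setminus O,\qquad\psi=\dist(\cdot,S).
\]
Then $\abs O\le C\alpha^{-p}\norm{\mathbf h}_{L^p}^p$ and $\norm{\1_S\mathbf h}_{L^2}^2\le\alpha^{2-p}\norm{\mathbf h}_{L^p}^p$. So \eqref{master} and Chebyshev's inequality handle $\1_S\mathbf h$. The cones with vertices in $S$ lie in the open set
\[
\mathcal R=\{(y,\phi(y)+s):\abs s>\psi(y)\}.
\]
It is therefore enough to show that
\begin{equation}\label{bad}
\int_{\mathcal R}\abs{\U(\1_O\mathbf h\mu_\phi)}^2\,\delta_\phi\le C\alpha^2\abs O.
\end{equation}

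Decompose $O$ into Whitney cubes $Q_i$ such that $2\ell(Q_i)\le\psi\le C\ell(Q_i)$ on $2Q_i$. The cubes $2Q_i$ have bounded overlap, and $\fint_{Q_i}\abs{\mathbf h}^p\le C\alpha^p$. Each $\Psi\in C_0^\infty(\mathcal R)$ vanishes in $\widehat{2Q_i}$. So Lemma~\ref{lem:dual} with $q=p'$ gives
\[
\abs{\langle\U^*\Psi,\1_{Q_i}\mathbf h\mu_\phi\rangle}\le C\alpha\abs{Q_i}^{1/2}\ell(Q_i)^{-1/2}\norm{\U^*\Psi}_{L^2(\widehat{2Q_i})}.
\]
By the Hahn--Banach theorem there is an $\mathbf H_i\in L^2$, vanishing outside $\widehat{2Q_i}$, such that
\[
\U(\1_{Q_i}\mathbf h\mu_\phi)=\U\mathbf H_i\ \text{ in }\mathcal R,\qquad\ell(Q_i)\norm{\mathbf H_i}_{L^2}^2\le C\alpha^2\abs{Q_i}.
\]

Let $\mathbf H$ be the sum of finitely many $\mathbf H_i$. It vanishes where $\delta_\phi\ge\psi/2$, and so is a superposition of densities on Lipschitz graphs:
\[
\mathbf H=\int_{-1/2}^{1/2}\mathbf h_\theta\,\mu_{\phi+\theta\psi}\,d\theta,\qquad\mathbf h_\theta(x)=\psi(x)\,\mathbf H(x,\phi(x)+\theta\psi(x)).
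\]
The functions $\phi+\theta\psi$ have Lipschitz constant at most $M+1$, and $\delta_\phi\le2\delta_{\phi+\theta\psi}$ in $\mathcal R$. Applying \eqref{master} to each of these graphs,
\[
\int_{\mathcal R}\abs{\U\mathbf H}^2\delta_\phi\le C\int_{-1/2}^{1/2}\norm{\mathbf h_\theta}_{L^2}^2\,d\theta=C\int_{\R^{n+1}}\psi\abs{\mathbf H}^2\le C\alpha^2\abs O.
\]
Finally, $\sum_i\1_{Q_i}\mathbf h$ converges to $\1_O\mathbf h$ in $L^2$. By \eqref{master} we may pass to the limit and obtain \eqref{bad}.
\end{proof}

\section{Sharpness of the range of $p$}\label{sec:sharp}

Clearly (ii) implies (iii) in Theorem~\ref{thm:p}. We now assume (iii) and prove (i). Constants in this section may depend on the numbers $C_M$. Condition (iii) is preserved, with the same constants, when $A$ is translated or dilated. So it suffices to prove \eqref{Meyers} at unit scale near the origin. By a covering argument, any fixed pair of concentric balls will do.

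Let $B_r$ be the ball of radius $r$ about $0$ in $\R^{n+1}$, and let $\Sigma=B_4\setminus\overline{B_1}$. We write $\s_\phi$ for the single layer potential on the graph of $\phi$.

\begin{lem}\label{lem:cutoff}
If $Lu=0$ in $B_4$ and $\nabla^mu\in L^2(B_4)$, then there is a $v\in\dot W^2_m(\R^{n+1})$ such that $\nabla^mv=\nabla^mu$ in $B_2$ and
\[
\abs{\langle\nabla^m\varphi,A\nabla^mv\rangle}\le C\norm{\nabla^mu}_{L^2(B_4)}\norm{\nabla^m\varphi}_{L^2(\Sigma)}\quad\text{for all }\varphi\in\dot W^2_m(\R^{n+1}).
\]
\end{lem}

\begin{proof}
Subtract polynomials of degree less than $m$ so that the Poincar\'e inequality applies to $u$ in $B_4$ and to $\varphi$ in the connected set $\Sigma$. Let $v=\chi u$, where $\chi\in C_0^\infty(B_3)$ equals $1$ on $B_2$. Let $\omega\in C_0^\infty(\Sigma)$ equal $1$ near $\overline{B_3}\setminus B_2$. Then $(1-\omega)\varphi$ is the sum of a function compactly supported in $B_2$, where $Lv=0$, and a function vanishing in $B_3$. So $\varphi$ may be replaced by $\omega\varphi$ in the pairing, and the bound follows.
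\end{proof}

\subsection{The lower bound on $p$}

We may assume $p<2$. Let
\[
\phi_1=0,\qquad\phi_2(x)=\min\bigl(\tfrac14,(\abs x-\tfrac12)_+\bigr).
\]
Let $g=\Div k$, where $k\in C_0^\infty(\{\abs x<1/2\})$. The two graphs agree over the support of $k$, so $\s_{\phi_1}g=\s_{\phi_2}g$. Each point of $\Sigma$ is at vertical distance at least $1/8$ from one of the two graphs. Thus $\Sigma$ is a finite union of sets, each of which lies in the cones over a whole ball of vertices for one of the graphs. Hence
\[
\norm{\nabla^m\s_{\phi_1}g}_{L^2(\Sigma)}\le C\sum_{i=1}^2\norm{\Ar_{\phi_i}(\nabla^m\s_{\phi_i}g)}_{L^p}\le C\norm k_{L^p}.
\]

Let $L^*w=0$ in $B_4$, and let $v$ be given by Lemma~\ref{lem:cutoff} for $L^*$ and $w$. Then
\[
\abs{\langle\nabla^{m-1}w(\cdot,0),\Div k\rangle_{\R^n}}=\abs{\langle\nabla^mv,A\nabla^m\s_{\phi_1}g\rangle}\le C\norm{\nabla^mw}_{L^2(B_4)}\norm k_{L^p}.
\]
This bounds $\nabla_\parallel\nabla^{m-1}w(\cdot,0)$ in $L^{p'}(\{\abs x<1/2\})$.

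Now let $L^*w=0$ in $B_{10}$, and apply this bound to the vertical translates of $w$ and of $\partial_tw$. The first application controls every entry of $\nabla^mw$ except $\partial_t^mw$. The second, with \eqref{cacc}, controls $\nabla_\parallel\partial_t^mw$, and hence $\partial_t^mw$ by the Poincar\'e inequality and \eqref{slices}. Thus
\[
\norm{\nabla^mw}_{L^{p'}(B_{1/2})}\le C\norm{\nabla^mw}_{L^2(B_{10})}.
\]
By Gehring's lemma $p'<p_0^+(L^*)$, that is, $p>p_0^-(L)$.

\subsection{The upper bound on $p$}

We may assume $p>2$ and $n\ge3$. Here $G_r$ refers to the flat graph $\phi=0$. For $w\in\dot W^2_m(\R^{n+1})$, we normalize $\nabla^{m-1}w$ to lie in $L^{2(n+1)/(n-1)}$.

\emph{Step 1: a decomposition.} Let $Lu=0$ in $B_4$ and let $\Xi=\norm{\nabla^mu}_{L^2(B_4)}$. Let $\Sigma'=B_5\setminus\overline{B_{1/2}}$. If $\Psi\in C_0^\infty(B_{1/4})$, then $w=\Pi^{L^*}\Psi$ is a solution near the closure of $\Sigma'$. By Lemma~\ref{lem:cutoff}, \eqref{cacc} and \eqref{low},
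\[
\abs{\langle\Psi,\nabla^mu\rangle}=\abs{\langle\nabla^mw,A\nabla^mv\rangle}\le C\Xi\norm{\nabla^{m-1}w}_{L^1(\Sigma')}.
\]
By the Hahn--Banach theorem there is an $H$, vanishing outside $\Sigma'$, such that $\abs H\le C\Xi$ and $\langle\Psi,\nabla^mu\rangle=\langle\nabla^{m-1}w,H\rangle$ for all such $\Psi$.

Let $0<\epsilon<1/10$, $H_1=\1_{\{\abs x\ge2\epsilon\}}H$ and $H_2=H-H_1$. Let $u_i\in\dot W^2_m(\R^{n+1})$ solve
\[
\langle\nabla^m\varphi,A\nabla^mu_i\rangle=\langle\nabla^{m-1}\varphi,H_i\rangle\quad\text{for all }\varphi\in\dot W^2_m(\R^{n+1}).
\]
Then $Lu_i=0$ in $B_{1/2}$, and $\nabla^mu=\nabla^mu_1+\nabla^mu_2$ in $B_{1/4}$. By the Sobolev inequality,
\begin{equation}\label{u2}
\norm{\nabla^mu_2}_{L^2}\le C\norm{H_2}_{L^2}\le C\epsilon^{n/2}\Xi,
\end{equation}
with $C$ independent of $\epsilon$.

Let $\psi(x)=\min(1,(\abs x/\epsilon-1)_+)$. As $\psi=1$ where $H_1\neq0$, we have
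\[
u_1=\int_{-5}^5\s_{\theta\psi}\bigl(H_1(\cdot,\theta)\bigr)\,d\theta.
\]
Since $p'<2<n$, the Sobolev inequality bounds $H_1(\cdot,\theta)$ by $C\Xi$ in $\dot W^p_{-1}$ and in $\dot W^2_{-1}$. The graphs of $\theta\psi$ have Lipschitz constant at most $5/\epsilon$, and all are flat over $\{\abs x<\epsilon\}$. So by (iii),
\[
\norm{\Ar_0^{\epsilon/2}(\nabla^mu_1)}_{L^p(\{\abs x<\epsilon/2\})}\le C(\epsilon)\Xi.
\]
Let $\kappa=\epsilon/(5\sqrt n)$. By \eqref{GA} and the maximal theorem in $L^{p/2}$,
\begin{equation}\label{u1}
\biggl(\fint_{Q(0,\kappa)}\sup_{r\le\kappa}(G_ru_1)^p\biggr)^{1/p}\le C(\epsilon)\Xi.
\end{equation}

\emph{Step 2: absorption.} For $b>1/\kappa$, let $K_b$ be the least constant such that
\begin{equation}\label{Kb}
\biggl(\fint_{Q(x_0,\kappa R)}\sup_{R/b\le r\le\kappa R}(G_ru)^p\biggr)^{1/p}\le K_b\,R^{(1-n)/2}\norm{\nabla^mu}_{L^2(B((x_0,0),4R))}
\end{equation}
for all $x_0$, all $R>0$, and all solutions in $B((x_0,0),4R)$. The lower bound on $r$ makes $K_b$ finite.

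Take $x_0=0$ and $R=1$, and decompose $u$ as in Step~1. For $u_1$ we use \eqref{u1}. For $u_2$, the radii $r\ge\kappa/16$ contribute at most $C(\epsilon)\Xi$. For the smaller radii, divide $Q(0,\kappa)$ into $16^n$ equal cubes, and on each apply \eqref{Kb} to $u_2$ with $R=1/16$. By \eqref{u2}, and since the same argument applies for every $x_0$ and $R$,
\[
K_b\le C(\epsilon)+C\epsilon^{n/2}K_b.
\]
Fixing $\epsilon$ small, we find that $K_b$ is bounded independently of $b$. So \eqref{Kb} holds, with a fixed constant, with the supremum taken over all $0<r\le\kappa R$.

\emph{Step 3: self-improvement.} Let $Lu=0$ in $B_{R_0}$, where $R_0$ is large depending on $n$ and $\kappa$. Let
\[
\Xi=\norm{\nabla^mu}_{L^2(B_{R_0})},\qquad g=\Xi+\sup_{0<r\le1}G_ru.
\]
Note that $G_ru\le Cg$ on $Q(0,2)$ for all $r\le20/\kappa$.

Let $Q\subset Q(0,2)$ be a cube of side $\ell$, and let $y\in Q$. By \eqref{Kb} with $R=\ell/\kappa$, the $L^p$ average over $Q$ of $\sup_{r\le\ell}G_ru$ is at most $CG_{10R}u(y)$. If $\ell<r\le1$, then $G_ru\le CG_{3r}u(y)$ on $Q$. Hence
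\[
\biggl(\fint_Qg^p\biggr)^{1/p}\le C\inf_Qg,
\]
and for $Q=Q(0,2)$ the same argument bounds the left side by $C\Xi$. Gehring's lemma gives $q_1>p$ with $\norm g_{L^{q_1}(Q(0,1))}\le C\Xi$.

By \eqref{slices} we also have $\norm{G_ru}_{L^2(Q(0,1))}\le Cr\Xi$. Thus, for $p<q<q_1$, H\"older's inequality shows that $\sum_{k\ge0}G_{2^{-k}}u$ has norm at most $C\Xi$ in $L^q(Q(0,1))$. If $x\in Q(0,1)$ and $(x,0)$ is a Lebesgue point of $\nabla^{m-1}u$, then telescoping averages with the Poincar\'e inequality gives
\[
\abs{\nabla^{m-1}u(x,0)}\le C\norm{\nabla^{m-1}u}_{L^2(B_{R_0})}+C\sum_{k\ge0}G_{2^{-k}}u(x).
\]
Apply this to the vertical translates of a solution in $B_{4R_0}$, and use \eqref{cacc}. We obtain
\[
\norm{\nabla^{m-1}u}_{L^q(B_{1/2})}\le C\norm{\nabla^{m-1}u}_{L^2(B_{4R_0})}.
\]
So $p<q\le p_1^+(L)$. This completes the proof of Theorem~\ref{thm:p}.\qed

\section{The Neumann problem}\label{sec:neumann}

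We prove Theorem~\ref{thm:neumann} using Theorem~\ref{thm:main} and a difference quotient form of the Rellich identity, in the spirit of \cite{Sav}.

Let $\Omega_s=\{0<t-\phi(x)<s\}$. Integrating \eqref{slice} over vertical translates shows that the form of $A$ is coercive on $\Omega$ and on $\Omega_s$. By density this holds for all functions in $\dot W^2_m(\Omega)$.

First let $g\in L^2\cap\dot W^2_{-1/2}$. Let $u\in\dot W^2_m(\Omega)$ be the Lax--Milgram solution of \eqref{neumann}, and let $u_s(x,t)=u(x,t+s)$. The quadratic form $\mathcal E(v)=\langle\nabla^mv,A\nabla^mv\rangle_\Omega$ is Hermitian, so
\[
\mathcal E(u_s)=\mathcal E(u)+2\re\langle\Tr_{m-1}(u_s-u),g\rangle_{\R^n}+\mathcal E(u_s-u).
\]
By $t$-independence, $\mathcal E(u)-\mathcal E(u_s)=\langle\nabla^mu,A\nabla^mu\rangle_{\Omega_s}$. Therefore
\[
\lambda\norm{\nabla^mu}_{L^2(\Omega_s)}^2\le2\norm g_{L^2}\norm{\Tr_{m-1}(u_s-u)}_{L^2}\le2s^{1/2}\norm g_{L^2}\norm{\nabla^mu}_{L^2(\Omega_s)}.
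\]
Thus $\norm{\nabla^mu}_{L^2(\Omega_s)}^2\le Cs\norm g_{L^2}^2$. Apply \eqref{slices} to the graph of $\phi+s$ and sum over a grid of cubes of side $s$. This bounds the first term in \eqref{neumann:bound}.

Letting $s\to0^+$, we see that $f=\Tr_{m-1}u$ satisfies $\norm{\nabla_\parallel f}_{L^2}\le C\norm g_{L^2}$. By \eqref{neumann}, $\Pi^L(\1_\Omega A\nabla^mu)=\s^L_\Omega g$. So \eqref{def:D} with $F=u$ is Green's formula
\[
\nabla^mu=\nabla^m\s^L_\Omega g-\nabla^m\D^A_\Omega f\quad\text{in }\Omega,
\]
and \eqref{regular} bounds the second term in \eqref{neumann:bound}.

For general $g\in L^2$, approximate $g$ in $L^2$ by elements of $L^2\cap\dot W^2_{-1/2}$. By \eqref{neumann:bound}, the $m$th gradients of the corresponding solutions converge in $L^2(\Omega_s)$ for every $s$. The limit satisfies \eqref{neumann} and \eqref{neumann:bound}.\qed

\begin{thebibliography}{99}

\bibitem{AAAHK} M.~A. Alfonseca, P. Auscher, A. Axelsson, S. Hofmann and S. Kim, \emph{Analyticity of layer potentials and $L^2$ solvability of boundary value problems for divergence form elliptic equations with complex $L^\infty$ coefficients}, Adv. Math. \textbf{226} (2011), 4533--4606.

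\bibitem{AAM} P. Auscher, A. Axelsson and A. McIntosh, \emph{Solvability of elliptic systems with square integrable boundary data}, Ark. Mat. \textbf{48} (2010), 253--287.

\bibitem{AAM2} P. Auscher, A. Axelsson and A. McIntosh, \emph{On a quadratic estimate related to the Kato conjecture and boundary value problems}, Contemp. Math. \textbf{505} (2010), 105--129.

\bibitem{ABE} P. Auscher, T. B\"ohnlein and M. Egert, \emph{Meyers exponent rules the first-order approach to second-order elliptic boundary value problems}, arXiv:2504.00650.

\bibitem{AHLMT} P. Auscher, S. Hofmann, M. Lacey, A. McIntosh and P. Tchamitchian, \emph{The solution of the Kato square root problem for second order elliptic operators on $\R^n$}, Ann. of Math. (2) \textbf{156} (2002), 633--654.

\bibitem{AM} P. Auscher and J.~M. Martell, \emph{Weighted norm inequalities, off-diagonal estimates and elliptic operators. Part I}, Adv. Math. \textbf{212} (2007), 225--276.

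\bibitem{AS13} P. Auscher and S. Stahlhut, \emph{Remarks on functional calculus for perturbed first order Dirac operators}, arXiv:1303.5047.

\bibitem{AS16} P. Auscher and S. Stahlhut, \emph{Functional calculus for first order systems of Dirac type and boundary value problems}, M\'em. Soc. Math. Fr. \textbf{144} (2016).

\bibitem{AT} P. Auscher and P. Tchamitchian, \emph{Square root problem for divergence operators and related topics}, Ast\'erisque \textbf{249} (1998).

\bibitem{AKM} A. Axelsson, S. Keith and A. McIntosh, \emph{Quadratic estimates and functional calculi of perturbed Dirac operators}, Invent. Math. \textbf{163} (2006), 455--497.

\bibitem{Bar16} A. Barton, \emph{Gradient estimates and the fundamental solution for higher-order elliptic systems with rough coefficients}, Manuscripta Math. \textbf{151} (2016), 375--418.

\bibitem{Bar19} A. Barton, \emph{The $\dot W^{-1,p}$ Neumann problem for higher order elliptic equations}, arXiv:1906.12234.

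\bibitem{Bar25} A. Barton, \emph{The $L^p$ Neumann problem for higher order elliptic equations}, Mem. Differential Equations Math. Phys. \textbf{96} (2025), 1--52.

\bibitem{BHM17} A. Barton, S. Hofmann and S. Mayboroda, \emph{Square function estimates on layer potentials for higher-order elliptic equations}, Math. Nachr. \textbf{290} (2017), 2459--2511.

\bibitem{BHM19} A. Barton, S. Hofmann and S. Mayboroda, \emph{Bounds on layer potentials with rough inputs for higher order elliptic equations}, arXiv:1703.06847.

\bibitem{BHM18} A. Barton, S. Hofmann and S. Mayboroda, \emph{The Neumann problem for higher order elliptic equations with symmetric coefficients}, Math. Ann. \textbf{371} (2018), 297--336.

\bibitem{BHMN} A. Barton, S. Hofmann and S. Mayboroda, \emph{Nontangential estimates on layer potentials and the Neumann problem for higher order elliptic equations}, arXiv:1808.07137.

\bibitem{Gia} M. Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Princeton University Press, 1983.

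\bibitem{HMM} S. Hofmann, S. Mayboroda and M. Mourgoglou, \emph{Layer potentials and boundary value problems for elliptic equations with complex $L^\infty$ coefficients satisfying the small Carleson measure norm condition}, Adv. Math. \textbf{270} (2015), 480--564.

\bibitem{HMP} T. Hyt\"onen, A. McIntosh and P. Portal, \emph{Holomorphic functional calculus of Hodge--Dirac operators in $L^p$}, J. Evol. Equ. \textbf{11} (2011), 71--105.

\bibitem{MM} I. Mitrea and M. Mitrea, \emph{Multi-layer potentials and boundary problems for higher-order elliptic systems in Lipschitz domains}, Lecture Notes in Math. 2063, Springer, 2013.

\bibitem{Ros} A. Ros\'en, \emph{Layer potentials beyond singular integral operators}, Publ. Mat. \textbf{57} (2013), 429--454.

\bibitem{Sav} G. Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. \textbf{152} (1998), 176--201.

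\bibitem{She} Z. Shen, \emph{The $L^p$ boundary value problems on Lipschitz domains}, Adv. Math. \textbf{216} (2007), 212--254.

\bibitem{Ver} G.~C. Verchota, \emph{The biharmonic Neumann problem in Lipschitz domains}, Acta Math. \textbf{194} (2005), 217--279.

\end{thebibliography}
\end{document}
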